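\documentclass[prl,reprint,a4paper,nofootinbib]{revtex4-1}

\usepackage{amsmath,amssymb}
\usepackage{bm}\let\vec\bm
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Li}{_{\mathrm{Li}}}
\newcommand{\K}{_{\mathrm{K}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\e}{\mathsf{e}}

\begin{document}

\title{\boldmath Floor of the pseudogap and its suppression by the BCS gap
for moving heteropairs in $^{40}$K--$^6$Li mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

Analytic Green's functions of heteropairing fermions have been obtained from the
Luttinger-Ward theory by giving all pairs zero momentum and frequency [Lipavsk\'y
and Berthod, arXiv:1609.00240]. We restore the momentum and frequency of the
pairs, include all crossing diagrams, and derive the Green's function at the
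bottom of the pseudogap. The result covers the normal and superconducting states
at any mass ratio. It is a Gaussian average of one integral of elementary
functions. If the pair momenta and frequencies are of a small order $\lambda$, we
prove that its relative error is $O(\sqrt\lambda\,|\ln\lambda|)$. The bottom of
the pseudogap is neither V-shaped nor parabolic. For static pairs it is a flat
floor, whose height we give explicitly, with walls that start as the sixth power
of the energy. The BCS gap lowers this profile without changing its shape.

\end{abstract}

\maketitle

Cooper pairs in a cold mixture of $^{40}$K and $^6$Li would join atoms of very
different masses. Hanai and Ohashi \cite{HO14} showed that a T-matrix description
of their condensation requires full selfconsistency, i.e., the Luttinger-Ward
(LW) theory. Lipavsk\'y and Berthod \cite{LB16} solved this theory analytically
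by assigning zero momentum and frequency to the non-condensed pairs, an
approximation used earlier for balanced systems \cite{T97}. They found a V-shaped
pseudogap in the density of states (DOS). With the off-diagonal part of the
fluctuation selfenergy neglected, they also found slope breaks and in-gap states
in the superconducting state.

Two effects are missing from this solution. The first is that of diagrams with
crossing pair lines, which are as large as those retained. For pairs of zero
four-momentum they were summed by Sadovskii \cite{S74}, and they turn the V into
a parabola. The second is the motion of the pairs, which cannot be neglected at
the bottom of the pseudogap however slow it is. The combination of the two is an
old problem \cite{LRA73}. The continued fraction proposed for finite pair momenta
\cite{S79} is not exact \cite{T99}. Accurate results are numerical and
one-dimensional \cite{BK99,MM00}, or refer to a field made of a single plane wave
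\cite{BK00}. Millis and Monien \cite{MM00} traced the low-energy states to places
where the gap is small, estimated their density from the breakdown of the WKB
expansion, and proposed to study fields with a finite mean square gradient.
Recently the Green's function in a time-dependent but spatially uniform field was
expressed as a resolvent in Fock space, which apart from special cases is
evaluated numerically \cite{S26}. Calculations for three-dimensional gases that
keep the pair four-momentum are numerical and retain selected classes of diagrams
\cite{Li26,Popov26}.

In this paper we treat both effects together, in three dimensions and with the
full parabolic dispersions. The small parameter is the four-momentum of the
pairs, whose smallness is also the premise of Ref.~\cite{LB16}. We derive an
explicit Green's function at the bottom of the pseudogap and bound its distance
from the sum of all diagrams. To our knowledge, no asymptotically exact formula
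for this region has been available for Gaussian pairs of finite momentum, even
static ones in a balanced system. We then evaluate the spectral function and the
DOS, and finally discuss the effect of the Bardeen-Cooper-Schrieffer (BCS) gap.

We set $\hbar=1$ and write $\epsilon\Li=|\vec k|^2/(2m\Li)-\mu\Li$,
$\epsilon\K=|\vec k|^2/(2m\K)-\mu\K$, and $\alpha=\sqrt{m\K/m\Li}$. The chemical
potentials are restricted only by $\mu\Li+\mu\K>0$. The branches $\epsilon\Li$
and $-\epsilon\K$ then cross on a sphere $|\vec k|=k_0$, at the energy
$\omega_0=(m\K\mu\K-m\Li\mu\Li)/(m\K+m\Li)$. The Bose-enhanced part of the LW
selfenergy is
\begin{equation}\label{sigma}
	\Sigma^R\Li(k)=-\int\frac{d^4Q}{(2\pi)^4}\,T^<(Q)\,G^A\K(Q-k),
\end{equation}
with $k=(\omega,\vec k)$ and $Q=(\Omega,\vec Q)$. As in Ref.~\cite{LB16}, we keep
only the lines $T^<$ and regard them as given. There they enter through the
single number $D^2=(2\pi)^{-4}\int d^4Q\,T^<(Q)$. Here we keep their dependence
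on $Q$.

To generate all diagrams we follow Refs.~\cite{LRA73,S74} and view $T^<$ as the
power spectrum of the fluctuating part of a pair field
\begin{equation}\label{field}
	\Psi(\vec r,t)=\Delta+\psi(\lambda\vec r,\lambda t).
\end{equation}
The constant $\Delta$ is the BCS gap. The complex field $\psi$ is Gaussian,
stationary, isotropic, and of zero mean. An anomalous correlator
$\langle\psi\psi\rangle$ is allowed. We assume that the spectrum of $\psi$ has
finite moments up to the sixth order, and that the value $b$ of $\Psi$ at a point
has a probability density $P(b)$ in the complex plane. Without anomalous
correlations,
\begin{equation}\label{P0}
	P_0\equiv P(0)=\frac{e^{-\Delta^2/D^2}}{\pi D^2}.
\end{equation}
The number $\lambda$ scales the momenta and frequencies of the pairs. We let
$\lambda\to0$ with everything else fixed, and $C$ denotes constants independent
of $\lambda$.

Let $z=\omega+i\eta$, $a=z-\epsilon\Li$, $c=z+\epsilon\K$, and
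$\e=(1,0)^{\mathrm T}$. The lithium Green's function is
$G^R\Li=\langle\Phi_1\rangle$, where the stationary random spinor $\Phi$ solves
$\cL\Phi=\e$ with
\begin{equation}\label{L}
	\cL=\begin{pmatrix}
	a+i\partial\Li+\frac{\nabla^2}{2m\Li} & -\Psi\\
	-\bar\Psi & c+i\partial\K-\frac{\nabla^2}{2m\K}
	\end{pmatrix}.
\end{equation}
The derivatives $\partial\Li=\partial_t+\vec k\cdot\nabla/m\Li$ and
$\partial\K=\partial_t-\vec k\cdot\nabla/m\K$ follow the lithium atom and the
potassium hole. In the norm $\|\Phi\|^2=\langle|\Phi|^2\rangle$ the operator
$\cL-i\eta$ is selfadjoint,\footnote{In the expansion in Wick polynomials of
$\psi$, the derivative terms are selfadjoint and preserve the degree $n$, while
$\psi$ couples degrees $n$ and $n+1$ with norm $O(\sqrt n)$. Since
$\sum n^{-1/2}$ diverges, Carleman's criterion gives essential
selfadjointness.} which defines $G^R\Li$ beyond perturbation theory. By Wick's
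theorem its expansion contains every diagram in which pair lines and condensate
insertions are attached to one open fermion line. The non-crossing diagrams give
Eq.~\eqref{sigma} for $\Delta=0$, and its Nambu-Gor'kov extension otherwise. The
potassium function follows by exchanging the species.

For $\lambda=0$ the solution is $\Phi=g(\Psi)\e$, with the BCS matrix
\begin{equation}\label{g}
	g(b)=\frac{1}{ac-|b|^2}\begin{pmatrix}c&b\\ \bar b&a\end{pmatrix}.
\end{equation}
This gives Sadovskii's average
\begin{equation}\label{GS}
	G_{\mathrm S}=\int d^2b\,P(b)\,\frac{c}{ac-|b|^2}.
\end{equation}
At fixed $\eta$ it is accurate to $O(\lambda)$, because
$\|\cL g\e-\e\|=O(\lambda)$ and $\|\cL^{-1}\|\le1/\eta$. It fails at the bottom
of the pseudogap, by which we mean the region
\begin{equation}\label{window}
	|a|,|c|\le C\sqrt\lambda,\qquad \eta\ge\sqrt\lambda/C,
\end{equation}
with $C$ arbitrarily large.

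The Green's function in this region depends on the two complex slopes
$s\Li=\partial\Li\Psi$ and $s\K=\partial\K\Psi$. We define real $B\ge0$ and $E$,
a ratio $\gamma$, and two energies $w$ and $\varepsilon$ by
\begin{equation}\label{defs}
	\begin{aligned}
	(B+iE)^2&=-s\Li\bar s\K, & \gamma^2&=|s\Li|/|s\K|,\\
	w-\varepsilon&=a/\gamma, & w+\varepsilon&=c\gamma.
	\end{aligned}
\end{equation}
Our main result is that, uniformly in the region \eqref{window},
\begin{equation}\label{main}
	G^R\Li=G_{\mathrm S}-\pi P_0\left[c\ln(-ac)+
	\Big\langle\frac{I}{\gamma}\Big\rangle_0\right]+O(\lambda|\ln\lambda|),
\end{equation}
where
\begin{gather}
	\label{I}
	I(w,\varepsilon)=\mathrm{f.p.}\!\int_{p=0}^{\infty}
	\frac{w\,dp+\varepsilon\,dq}{\sqrt{p}\sqrt{q}}\;e^{pw^2-q\varepsilon^2},\\
	\label{pq}
	p=\frac{\tan E\tau}{E},\qquad q=\frac{\tanh B\tau}{B}.
\end{gather}
Equation \eqref{pq} defines $q$ as a function of $p$, with the obvious limits for
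$E=0$ or $B=0$, and all branches are principal. The path lies in $\re p>0$ and
goes to infinity in the direction $i/w$. The finite part, f.p., means that we
start at $p_0>0$, add $(w+\varepsilon)(\ln p_0+C_{\mathrm E})$, with Euler's
constant $C_{\mathrm E}$, and let $p_0\to0$.

The symbol $\langle\cdots\rangle_0$ is the average over the slopes at a point
where $\Psi=0$. It runs over at most four real Gaussian variables, whose
distribution is fixed by the moments of the pair spectrum up to the second order.
The square bracket in Eq.~\eqref{main} is of order $\sqrt\lambda$, so the
relative error is $O(\sqrt\lambda\,|\ln\lambda|)$. The bracket vanishes if both
slopes do, since then $q=p$ and $I/\gamma=-c\ln(-ac)$ for any $\gamma$.

To derive Eq.~\eqref{main} we first consider a field with constant slopes
$s=(s\Li,s\K)$, and use its value $b$ as the coordinate. Without the Laplacians,
the equation $\cL\Phi=\e$ becomes
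\begin{equation}\label{local}
	\cM\varphi=\e,\qquad \cM=g^{-1}(b)+i\mathsf d,
\end{equation}
where $\mathsf d=\mathrm{diag}(d\Li,d\K)$ and
$d_j=s_j\partial_b+\bar s_j\partial_{\bar b}$. We need the decay of $\varphi$ for
$a$ and $c$ in a compact part of the upper half plane. On $L^2(d^2b)$ one has
$\|\cM^{-1}\|\le1/\min(\im a,\im c)$. The commutators of $\cM$ with $b$, $\bar b$,
$\partial_b$, and $\partial_{\bar b}$ are constant matrices. Hence $\cM^{-1}$ and
its adjoint are bounded on all polynomially weighted Sobolev spaces, with norms
polynomial in $|s|$. They therefore preserve the Schwartz space, so that
Eq.~\eqref{local} has at most one tempered solution. With $\Lambda=-ig\mathsf d$,
this solution is
\begin{equation}
	\varphi=(1+\Lambda+\Lambda^2)g\e-i\cM^{-1}\mathsf d\Lambda^2g\e.
\end{equation}
The term $\Lambda^jg\e$ decays as $|b|^{-1-2j}$. The function on which $\cM^{-1}$
acts decays as $|b|^{-6}$, so it and its derivatives remain square integrable
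after multiplication by $|b|^3$. By the Sobolev inequality,
$\chi=\varphi-g\e$ obeys
\begin{equation}\label{decay}
	|\partial^\beta\chi|\le C(1+|s|)^{N}(1+|b|)^{-3}
\end{equation}
with some $N$, for all derivatives in $b$ and $s$ of orders zero to two. The
derivatives in $s$ are covered because $\partial_s\cM$ is a derivative in $b$.

Next we show that $\Phi^{\mathrm{loc}}=\varphi(\Psi,s)$, evaluated with the actual
field and slopes at each point, nearly solves the full equation. Equation
\eqref{local} is homogeneous,
\begin{equation}\label{scaling}
	\varphi(b,s;a,c)=\frac1{\sqrt\lambda}\,
	\varphi\Big(\frac b{\sqrt\lambda},\frac s\lambda;
	\frac a{\sqrt\lambda},\frac c{\sqrt\lambda}\Big).
\end{equation}
In the region \eqref{window} the function $\varphi$ is thus of order
$\lambda^{-1/2}$. Each $\partial_b$ costs a factor $\lambda^{-1/2}$ and each
$\partial_s$ a factor $\lambda^{-1}$, while the $n$th derivative of $\Psi$ is of
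order $\lambda^n$. In $\cL\Phi^{\mathrm{loc}}$, the terms without derivatives and
those in which $\partial\Li$ and $\partial\K$ act through $b$ add up to
$\cM\varphi=\e$. The residual $\rho=\cL\Phi^{\mathrm{loc}}-\e$ consists of terms
of the following types and orders:
\begin{equation}
	\begin{aligned}
	&(\partial_{\mathrm{Li,K}}s)\,\partial_s\varphi,
	&&(\nabla\Psi)^2\partial_b^2\varphi &&\sim\lambda^{1/2},\\
	&(\nabla^2\Psi)\,\partial_b\varphi,
	&&\nabla\Psi\nabla s\,\partial_b\partial_s\varphi &&\sim\lambda,\\
	&(\nabla^2s)\,\partial_s\varphi,
	&&(\nabla s)^2\partial_s^2\varphi &&\sim\lambda^{3/2}.
	\end{aligned}
\end{equation}
By Eqs.~\eqref{g} and \eqref{decay}, each of them is bounded by
$\sqrt\lambda\,(1+|\Psi|/\sqrt\lambda)^{-2}$ times a polynomial in the moduli of
the first three derivatives of $\psi$. The moments of these Gaussian variables at
given $\Psi=b$, multiplied by $P(b)$, are bounded in $b$. Therefore
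\begin{equation}\label{residual}
	\|\rho\|^2\le C\lambda\int\frac{d^2b}{(1+|b|/\sqrt\lambda)^4}=O(\lambda^2).
\end{equation}

Let $G^{\mathrm{loc}}=\langle\Phi_1^{\mathrm{loc}}\rangle
=G_{\mathrm S}+\langle\chi_1\rangle$, which is $O(\sqrt\lambda\,|\ln\lambda|)$ by
Eqs.~\eqref{GS}, \eqref{decay}, and \eqref{scaling}. The difference
$G^{\mathrm{loc}}-G^R\Li$ is the scalar product of $(\cL^\dagger)^{-1}\e$ with
$\rho$, and selfadjointness gives
$\|(\cL^\dagger)^{-1}\e\|^2=|\im G^R\Li|/\eta$. The modulus $r$ of the difference
thus satisfies
\begin{equation}\label{error}
	r^2\le\|\rho\|^2\,\frac{|G^{\mathrm{loc}}|+r}{\eta}
	\le C\lambda^2\Big(|\ln\lambda|+\frac r{\sqrt\lambda}\Big),
\end{equation}
whence $r=O(\lambda|\ln\lambda|^{1/2})$.

In $\langle\chi_1\rangle$ we put $\Psi=\sqrt\lambda\,y$. The variable $s/\lambda$
is the sum of a Gaussian variable independent of $\Psi$ and a real-linear
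function of $\Psi$. If we set $\Psi=0$ in this function and in $P(\Psi)$, the
change is, by Eq.~\eqref{decay}, at most
\begin{equation}
	C\sqrt\lambda\int d^2y\,\frac{\min(1,\sqrt\lambda|y|)}{(1+|y|)^3}
	=O(\lambda|\ln\lambda|).
\end{equation}
We arrive at
\begin{equation}\label{reduced}
	G^R\Li=G_{\mathrm S}+P_0\Big\langle\int d^2b\,\chi_1\Big\rangle_0
	+O(\lambda|\ln\lambda|).
\end{equation}

It remains to evaluate this integral. We write $\cM=\Gamma\cM'\Gamma$ with
$\Gamma=\mathrm{diag}(\gamma^{1/2},\gamma^{-1/2})$, so that
$\varphi_1=\varphi_1'/\gamma$, where $\cM'\varphi'=\e$. The slopes $s\Li/\gamma$
and $\gamma s\K$ that appear in $\cM'$ have equal moduli. A rotation of the $b$
plane, compensated by a phase of the second spinor component, brings them to
$B+iE$ and $-B+iE$. After the Fourier transformation
$\varphi'=\int d^2u\,e^{i(u_1\re b+u_2\im b)}\hat\varphi(u)$, the equation reads
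\begin{equation}\label{dirac}
	\cM'\hat\varphi=\begin{pmatrix}X-Y&-b\\-\bar b&X+Y\end{pmatrix}\hat\varphi
	=\delta(u)\,\e.
\end{equation}
Here $X=w-Eu_2$, $Y=\varepsilon+Bu_1$, $b=i\partial_1-\partial_2$, and
$\bar b=i\partial_1+\partial_2$, with $\partial_j=\partial/\partial u_j$. This is
the equation of a Weyl fermion in parallel electric and magnetic fields $E$ and
$B$, an analogy familiar from vortex dynamics \cite{V01}. We solve it by
Schwinger's proper-time method \cite{S51}, in which the choice of contour selects
the Green's function \cite{FGS91}. Both $\int d^2b\,\chi_1$ and the right-hand
side of Eq.~\eqref{chi} below are analytic for $|\im\varepsilon|<\im w$, so it
suffices to take $\varepsilon$ real.

Let $\tilde\cM$ be the matrix in Eq.~\eqref{dirac} with the signs of $Y$, $b$,
and $\bar b$ reversed, and let $\nu=B+iE$. Then
\begin{equation}\label{square}
	\cM'\tilde\cM=X^2-Y^2+\partial_1^2+\partial_2^2
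	+\begin{pmatrix}0&i\nu\\-i\nu&0\end{pmatrix}.
\end{equation}
The scalar part is a sum of two oscillators, one of them inverted. Mehler's
formula gives its heat kernel, which tends to $\delta(u)$ as $\tau\to0$:
\begin{equation}\label{kernel}
	U_\tau=\frac{\exp\left(-\frac{u_1^2}{4q}-\frac{u_2^2}{4p}+pW^2-qV^2\right)}
	{4\pi\sqrt p\sqrt q\,\cosh B\tau\,\cos E\tau},
\end{equation}
with $W=w-Eu_2/2$ and $V=\varepsilon+Bu_1/2$. We claim that
\begin{equation}\label{solution}
	\hat\varphi=-\int d\tau\;\tilde\cM\,U_\tau
	\begin{pmatrix}\cosh\nu\tau\\-i\sinh\nu\tau\end{pmatrix},
\end{equation}
where $p$ runs from zero to infinity in the direction $i/W$.

Indeed, on this ray $\re p>0$, which implies $\re\tau>0$ and $\re q>0$. Moreover
$\re(pW^2)=-|pW|\,\im w$. No term in the exponent of Eq.~\eqref{kernel} has a
positive real part, and the integrand vanishes exponentially at the upper end. By
Cauchy's theorem the ray can be held fixed while differentiating in $u$. Equation
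\eqref{square} shows that $\cM'$ turns the integrand into a total derivative in
$\tau$, and the lower end yields $\delta(u)\e$. The singularities of the
prefactors lie on the imaginary $p$ axis and are of power type, and on the ray
$\re p=|p|\,\im w/|W|$. Hence $\hat\varphi$ grows at most as a power of $|u|$. It
is therefore the unique tempered solution.

At $u=0$ one has $bU_\tau=(w\tan E\tau-i\varepsilon\tanh B\tau)U_\tau$. The first
component of the integrand in Eq.~\eqref{solution} is then $U_\tau$ times
\begin{multline}
	(w+\varepsilon)\cosh\nu\tau-(\varepsilon\tanh B\tau+iw\tan E\tau)\sinh\nu\tau\\
	=\cosh B\tau\,\cos E\tau
	\left(w\frac{dp}{d\tau}+\varepsilon\frac{dq}{d\tau}\right).
\end{multline}
To obtain $\chi$ we subtract the same expression with $B=E=0$. This removes the
divergence $d\tau/\tau$ at the lower end. The terms linear in $u$ contribute
$O(|u|\ln|u|)$, so the limit $u\to0$ can be taken in the subtracted integrand.
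Multiplying by $(2\pi)^2/\gamma$ and using
$\int_{p_0}^\infty e^{pac}dp/p=-\ln(-acp_0)-C_{\mathrm E}+o(1)$, we find
\begin{equation}\label{chi}
	\int d^2b\,\chi_1=-\pi\left[c\ln(-ac)+I/\gamma\right].
\end{equation}
Together with Eq.~\eqref{reduced} this proves Eq.~\eqref{main}.

As a check, for small slopes $q\approx p-|s\Li s\K|\,p^3/3$, and the right-hand
side of Eq.~\eqref{chi} becomes $\pi|s\Li|^2/(6a^3)-\pi|s\K|^2/(3ac^2)$. Direct
integration of the first component of $(\Lambda+\Lambda^2)g\e$ gives the same
value. This term also shows why no finite order of the gradient expansion can
reach $a=c=0$.

We turn to the spectral function $A\Li=(-1/\pi)\,\im G^R\Li$. In the region
\eqref{window}, $G_{\mathrm S}$ equals $\pi P_0c\ln(-ac)$ plus a real multiple of
$c$, within the error of Eq.~\eqref{main}. The logarithm produces sharp edges at
$\omega=\epsilon\Li$ and $\omega=-\epsilon\K$, where the spectrum of
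Ref.~\cite{LB16} also has edges. It cancels in Eq.~\eqref{main}, and a real
multiple of $c$ carries no spectral weight. Thus
\begin{equation}\label{A}
	A\Li\simeq P_0\left\langle\gamma^{-1}\,\im I(w+i0,\varepsilon)\right\rangle_0.
\end{equation}
Here and below, $\simeq$ denotes the leading term for $\lambda\to0$ after
smoothing over any fixed fraction, however small, of the energy scale
$\sqrt\lambda$. This follows from Eq.~\eqref{main} and the continuity theorem for
Stieltjes transforms, applied to the positive measure
$A\Li\,d\omega/[\lambda+(\omega-\omega_0)^2]$ in scaled variables.

For $w\to i0$ the path in Eq.~\eqref{I} is real, and the imaginary part comes
entirely from $p\to\infty$:
\begin{equation}\label{center}
	\im I=\sqrt{\pi\tilde B}\;e^{-\varepsilon^2/\tilde B},\qquad
	\tilde B=B\coth\frac{\pi B}{2E}.
\end{equation}
A static field has $\tilde B=B$, and a spatially uniform one has
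$\tilde B=2|\partial_t\Psi|/\pi$. Either the momentum or the frequency of the
pairs is thus enough to put weight at the center of the pseudogap, where
$G_{\mathrm S}$ has none.

Part of the weight is independent of $w$. For real $\varepsilon$, $\im I$ is
$(2\pi)^2$ times the local DOS of the selfadjoint operator $w-\cM'$, taken at
$u=0$ in the first component. The spinors
$(B/4\pi)^{1/4}e^{-Y^2/2B}f(u_2)\,(1,-i)^{\mathrm T}$ form an invariant subspace,
on which $\cM'$ acts as $X-i\partial_2$. This chiral branch is the counterpart of
the states bound to a vortex core \cite{CGM64,V01}. It has unit velocity, so its
one-dimensional DOS is $1/(2\pi)$ for all $w$ and $E$. The orthogonal subspace
can only add weight, therefore
\begin{equation}\label{chiral}
	\im I\ge\sqrt{\pi B}\;e^{-\varepsilon^2/B}.
\end{equation}

The DOS $h\Li(\omega)=(2\pi)^{-3}\int d\vec k\,A\Li$ also involves momenta outside
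the region \eqref{window}, which we now show to be negligible. Put $z=\omega_0$,
so that $a=-\alpha\epsilon$ and $c=\epsilon/\alpha$ with
$\epsilon=(|\vec k|^2-k_0^2)/(2\sqrt{m\Li m\K})$. Then
$|g|\le C(\epsilon^2+|\Psi|^2)^{-1/2}$. Write $\cL=g^{-1}+\cV$, where $\cV$
contains the derivatives, and let $\Pi$ be the spectral projector of $\cL$ on
$[-\kappa,\kappa]$ with $\kappa=C\sqrt\lambda$. The weight of $A\Li$ at
$|\omega-\omega_0|\le\kappa$ is $\|\Pi\e\|^2$. The identities
$\e=(\cL-\cV)g\e$ and $g\e=(\cL-\cV)g^2\e$ give
\begin{equation}
	\|\Pi\e\|\le\kappa^2\|g^2\e\|+\kappa\|\cV g^2\e\|+\|\cV g\e\|.
\end{equation}
Averaging as in Eq.~\eqref{residual}, we find that the weight is
$O(\lambda^2/\epsilon^2)$ for $|\epsilon|\ge\sqrt\lambda$ and
$O(\lambda^2/|\vec k|^6)$ at large momenta. The momenta with
$|\epsilon|>R\sqrt\lambda$ therefore contribute $O(\lambda^{3/2}/R)+O(\lambda^2)$.
For large $R$ this is negligible against the weight of order $\lambda^{3/2}$ that
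Eq.~\eqref{A} gives. Hence
\begin{equation}\label{DOSgeneral}
	\begin{split}
	h\Li&\simeq N\Li P_0\int d\epsilon\Li\,
	\big\langle\gamma^{-1}\im I\big\rangle_0\\
	&\ge\pi N\Li P_0\Big\langle\frac{2\alpha^2B}{\alpha^2+\gamma^2}\Big\rangle_0,
	\end{split}
\end{equation}
where $N\Li=m\Li k_0/(2\pi^2)$ and the slopes are taken at $|\vec k|=k_0$. The
inequality follows from Eq.~\eqref{chiral} and
$\partial\varepsilon/\partial\epsilon\Li=(\gamma/\alpha^2+1/\gamma)/2$. If the
pairs have any spread in momentum, then $B>0$ with non-zero probability, and the
DOS has a floor of order $\lambda$ whatever their frequencies are.

For static pairs the whole profile can be evaluated. In this case $E=0$,
$p=\tau$, $\gamma=\alpha$, and $B=|\vec v\cdot\nabla\Psi|$ with
$\vec v=\vec k/\sqrt{m\Li m\K}$. By isotropy, $\nabla\Psi$ is independent of
$\Psi$. The energies $\varepsilon$ and
$w=(\omega-\omega_0)(\alpha+1/\alpha)/2$ are those by which Ref.~\cite{LB16} maps
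the imbalanced system onto the balanced one. That mapping thus survives for
static pairs, while for pairs of finite frequency $\alpha$ is replaced by the
fluctuating ratio $\gamma$.

Let $f_n(y)$ be the normalized Hermite functions at $y=\varepsilon/\sqrt B$, with
$f_{-1}=0$. Mehler's formula
$\sum_nf_n^2t^n=[\pi(1-t^2)]^{-1/2}e^{-y^2(1-t)/(1+t)}$ at $t=e^{-2B\tau}$,
together with $\sqrt{2n}f_{n-1}=(y+\partial_y)f_n$, gives
\begin{gather}
	\Big(w+\varepsilon\frac{dq}{d\tau}\Big)\frac{e^{-q\varepsilon^2}}{\sqrt q}
	=\sqrt{\pi B}\sum_{n\ge0}Z_n\,e^{-2nB\tau},\\
	\nonumber
	Z_n=w\,(f_n^2+f_{n-1}^2)+2\sqrt{2nB}\,f_nf_{n-1}.
\end{gather}
The terms with $2nB>w^2$ can be integrated along the real $\tau$ axis and are
real. The others yield
\begin{equation}\label{levels}
	\im I=\pi\sqrt B\sum_{0\le2nB<w^2}
	\frac{Z_n\,\mathrm{sign}(w)}{\sqrt{w^2-2nB}}.
\end{equation}
With $d\epsilon\Li=\alpha\,d\varepsilon$ and the orthonormality of the $f_n$,
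\begin{equation}\label{DOSstatic}
	h\Li\simeq\pi N\Li P_0\bigg\langle B+\sum_{0<2nB<w^2}
	\frac{2B\,|w|}{\sqrt{w^2-2nB}}\bigg\rangle.
\end{equation}

Without anomalous correlations, $B$ has the Rayleigh density
$(2B/S^2)e^{-B^2/S^2}$ with $S=vD/\xi$. Here $v=k_0/\sqrt{m\Li m\K}$, and
$3/\xi^2$ is the mean of $|\vec Q|^2$ with the weight $T^<$. The substitution
$B=w^2t/(2n)$ in the $n$th term leads to
\begin{gather}
	\label{DOS}
	\frac{h\Li(\omega)}{N\Li}\simeq\frac{v}{D\xi}\,e^{-\Delta^2/D^2}\,
	F\bigg(\frac{w}{\sqrt{vD/\xi}}\bigg),\\
	\label{F}
	F(x)=\frac{\sqrt\pi}{2}+\frac{x^6}{2}\sum_{n=1}^\infty\frac1{n^3}
	\int_0^1\frac{t^2\,dt}{\sqrt{1-t}}\;e^{-x^4t^2/4n^2}.
\end{gather}
The function $F$ is entire and contains no parameter. Near the center,
\begin{equation}\label{floor}
	F(x)=\frac{\sqrt\pi}{2}+\frac{8\zeta(3)}{15}\,x^6+O(x^{10}).
\end{equation}
For large $x$ the sum becomes an integral and $F\sim2x^2$, which joins the
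parabola of Ref.~\cite{S74}.

The pseudogap thus has a flat floor, without linear, quadratic, or quartic terms.
Its width $\sqrt{vD/\xi}$ and the order of its height agree with the WKB estimate
of Ref.~\cite{MM00} applied to a smooth field. Equations
\eqref{DOS}--\eqref{floor} prove that scaling and supply the coefficient and the
shape. For comparison, the normal-state DOS of Ref.~\cite{LB16} is
$N\Li|w|/D$ near the center. It misses the floor at $w=0$, and at $x\sim1$ it is
too large by a factor of order $\sqrt{D\xi/v}$.

The superconducting state requires no separate approximation, because $\Delta$
was arbitrary throughout. Equation \eqref{DOS} shows that, for given $T^<$, the
condensate multiplies the bottom of the DOS by $e^{-\Delta^2/D^2}$ and changes
neither its shape nor its width. The reason is that the low-energy states reside
near the zeros of $\Psi$, which the condensate makes rarer without altering the
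gradient at them. If the fluctuations along and across the condensate are
independent, with unequal variances $D_\parallel^2$ and $D_\perp^2$, then
Eq.~\eqref{DOSstatic} holds with
\begin{equation}
	P_0=\frac{e^{-\Delta^2/2D_\parallel^2}}{2\pi D_\parallel D_\perp},
\end{equation}
and $\Delta$ again enters only through this prefactor.

At energies of order $D$ the leading term is $G_{\mathrm S}$. With a constant
$N\Li$, as in Ref.~\cite{LB16}, it gives
$h\Li=N\Li w^2\int_{|y|<1}d^2y\,P(wy)/\sqrt{1-|y|^2}$, which is also an entire
function of $w$. The in-gap states of Ref.~\cite{LB16} therefore survive the
summation of all diagrams and extend to the center of the gap, whereas the slope
breaks appear in the leading term on neither energy scale.

These results have a definite range. We have not determined $T^<$ and $\Delta$
selfconsistently. As in Ref.~\cite{LB16}, the part of the selfenergy without Bose
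enhancement is omitted, and so are non-Gaussian correlations between pairs. The
moment condition excludes the Lorentzian spectra of Refs.~\cite{BK99,MM00,S26}
unless their tails are cut off, and $\xi$ is the length defined by the second
moment, which need not be the critical correlation length. Finally, our error
bound does not resolve structures much narrower than $\sqrt\lambda$.

In summary, we have obtained the Green's function at the bottom of the heteropair
pseudogap with all crossing diagrams, with the momentum and frequency of the
pairs, and with a bound on the error. One formula covers the normal and
superconducting states. Near a zero of the pair field the fermions behave as Weyl
particles in constant fields, and their chiral branch gives the DOS a non-zero
floor. For static pairs without anomalous correlations, the floor has the relative
height $(\sqrt\pi/2)(v/D\xi)\,e^{-\Delta^2/D^2}$, and the walls rise from it as
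the sixth power of the energy.

\end{document}
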